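\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
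\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\SSupp}{\mathrm{SS}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real Arthur packets containing a tempered representation]{The Arthur packets of a real group which contain a given tempered representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list and count the Arthur packets containing an arbitrary tempered representation of $\Sp_{2n}(\R)$ or $\SO(p,q)$. The answer comes from a theorem valid for every real reductive group: whether a tempered representation lies in an Arthur packet is decided by independent conditions on Levi subgroups of relative rank one in the dual group. We also evaluate these conditions for the nondegenerate limits of discrete series of all simply laced semisimple groups, including those of types $E_6$, $E_7$ and $E_8$.
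\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\R$. The Archimedean components of discrete automorphic representations are expected to be grouped into Arthur packets $\Pi_\psi$. Adams, Barbasch and Vogan defined these packets for every $G$ (\cite{ABV92}), and for classical groups their definition agrees with the endoscopic one (\cite{Art13, AAM24, AM24}). Unlike $L$-packets, Arthur packets overlap. We write $\Psi(\pi)$ for the set of Arthur parameters $\psi$ with $\pi\in\Pi_\psi$.

\begin{prob}\label{problem}
Describe $\Psi(\pi)$, and find its size, when $\pi$ is tempered.
\end{prob}

Hazeltine, Kumar and Tung posed the counting problem for classical $p$-adic groups. They solved it recursively for the representations whose extended multi-segments are supported in the integers (\cite{HKT26}). Over $\R$, the problem arises whenever Arthur's multiplicity formula is applied to forms with a prescribed tempered component at infinity, for example to Siegel modular forms of small weight (\cite{CT20}).

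For regular integral infinitesimal character, the answer can be read from the construction of Adams and Johnson (\cite{AJ87, AMR18}). The difficulty is the singular case, which includes the limits of discrete series. There, M{\oe}glin and Renard found the packets containing a scalar highest weight module of $\Sp_{2n}(\R)$ (\cite{MR21}), and Horinaga treated the lowest weight modules of $\mathrm{U}(p,q)$ (\cite{Hor25}). Deng, Huang, Xu and Zhao matched the packets of $\mathrm{U}(p,q)$ with $p$-adic ones (\cite{DHXZ26}), so the $p$-adic combinatorics applies to unitary groups. For other groups, packets are built from unipotent packets by parabolic and cohomological induction (\cite{MR20, AIMV26, Yan26}; see \cite{DHSX26} for the unipotent packets). The induced modules may vanish or reduce, so this does not tell us directly which packets contain $\pi$.

Our first result solves Problem \ref{problem} for real symplectic and special orthogonal groups, with no hypothesis on the tempered representation.

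\begin{thm}[Theorems \ref{thm classical} and \ref{thm count}]\label{thm intro classical}
Let $\pi$ be an irreducible tempered representation of $\Sp_{2n}(\R)$ or $\SO(p,q)$. Then $\Psi(\pi)$ is described by four explicit rules on segments, and $|\Psi(\pi)|$ is given by an explicit formula in the Langlands parameter of $\pi$.
\end{thm}

We deduce this from a statement about all real groups.

\begin{thm}[Theorem \ref{thm walls}]\label{thm intro walls}
Let $\pi$ be an irreducible tempered representation of any $G$. Then $\pi\in\Pi_\psi$ if and only if the diagonal restriction of $\psi$ is the parameter of $\pi$ and, for each root hyperplane of a certain torus, a condition holds on the corresponding Levi subgroup of relative rank one. In that case $\pi$ has multiplicity one, and its character of the component group is explicit.
\end{thm}

Here is the idea of the proof. The representation $\pi$ corresponds to the intersection complex of a rank one local system on the open orbit in a partial flag variety. We must decide whether a covector $p$ attached to $\psi$ lies in its singular support. We let the local system vary in a torus $\TT$. The extension by zero has multiplicity one at $p$, and this forces the twists for which $p$ leaves the singular support to form a \emph{divisor} in $\TT$. A divisor is determined by its generic points. At those points all but one root direction is non-integral, and intertwining functors reduce the question to rank one.

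Several ingredients have earlier sources. The multiplicity one argument follows the theory of good Lagrangians in \cite{SKKO80}. Universal families of rank one local systems are used as in \cite{Sab90, BVWZ21}. The deformation of characteristic cycles comes from \cite{Gin86, SV96}. The outcome is a microlocal analogue of the Gindikin--Karpelevich factorization.

\begin{rmk}
Besides the groups in Theorem \ref{thm intro classical}, we evaluate the rank one conditions for nondegenerate limits of discrete series of simply laced groups (Theorem \ref{thm ADE}). We do not tabulate them in the other cases, and we prove nothing here about $p$-adic groups.
\end{rmk}

The article is arranged as follows. We recall the geometric description of Arthur packets in \S\ref{sec background} and formulate the theorems in \S\ref{sec results}. The deformations are set up in \S\ref{sec basic}. We treat one wall at a time in \S\ref{sec one wall}, and combine the walls in \S\ref{sec all walls} to prove Theorem \ref{thm intro walls}. The classical groups occupy \S\ref{sec classical} and \S\ref{sec count}, and the simply laced groups \S\ref{sec ADE}.

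\section{Background}\label{sec background}

\subsection{Arthur packets}
We follow \cite[Chapters 5, 6, 19, 22]{ABV92}. A Langlands parameter $\phi\colon W_\R\to{}^LG$ is recorded by the pair $(y,\lambda)$ with
\[
\phi(z)=z^\lambda\bar z^{\Ad(y)\lambda},\qquad y=\exp(\pi i\lambda)\phi(j),\qquad y^2=\exp(2\pi i\lambda).
\]
Let $H$ be the identity component of the centralizer of $y^2$ in $\widehat G$. Then $\theta=\Ad(y)$ is an involution of $H$. Put $K=H^\theta$, and let $\fh=\fk\oplus\fs$ be the eigenspace decomposition. The eigenvalues of $\ad\lambda$ on $\fh$ are integers.

If $\ad v$ is semisimple with real eigenvalues, $P(v)$ denotes the parabolic subgroup of $H$ given by the non-negative ones. Put $P=P(\lambda)=LN$, where $L=Z_H(\lambda)$, and let $X=H/P$ with base point $x_0$. The component of the geometric parameter space containing $\phi$ is $\widehat G\times_KX$. The Langlands parameters in it correspond to the finitely many $K$-orbits on $X$. An irreducible representation $\pi$ with such a parameter corresponds to a simple equivariant perverse sheaf $\cP(\pi)$ on $X$. For a general strong real form, equivariance refers to the preimage of $K$ in a finite cover of $\widehat G$. We omit this cover from the notation for $K$ and its subgroups.

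An \emph{Arthur parameter} $\psi\colon W_\R\times\SL_2(\C)\to{}^LG$ consists of a tempered parameter $(y_0,\lambda_0)$ and an $\mathfrak{sl}_2$-triple $(e,h,f)$ commuting with it. Its Langlands parameter $\phi_\psi$ is $(y_0\exp(\pi ih/2),\lambda_0+h/2)$. The \emph{multiplicity} of $\pi$ in $\Pi_\psi$ is the coefficient, in the characteristic cycle $\CC(\cP(\pi))$, of the conormal bundle to the orbit of $\phi_\psi$. The packet consists of the $\pi$ of nonzero multiplicity. We write $C_\phi$ and $C_\psi$ for centralizers in $\widehat G$.

\subsection{Tempered representations}
Suppose that $\phi$ is tempered, so that $\lambda+\theta\lambda$ is purely imaginary. The imaginary part of $\lambda$ is central in $\fh$, because $H$ centralizes the hyperbolic part of $y^2$. We discard it, and then $\theta\lambda=-\lambda$. Thus $P$ is \emph{$\theta$-split}, meaning that it is opposite to $\theta P$. The $\theta$-split points of $X$ form the open orbit $U=K/L^\theta$, and $L^\theta=C_\phi$. A tempered $\pi$ is therefore given by $\phi$ and a character $\rho$ of $\pi_0(L^\theta)$. Its sheaf is the intermediate extension $\IC(X,\rho)$ from $U$.

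For $c\in\frac12\Z_{>0}$, let $\delta_c$ be the representation of $W_\R$ induced from $(z/\bar z)^c$. The \emph{diagonal restriction} of $\psi$ is the tempered parameter $\psi^\Delta(w)=\psi(w,\delta_{1/2}(w))$. Up to conjugacy it has the same $y$ as $\phi_\psi$, and its $\lambda$ is $\lambda_0+(e+f)/2$. This is conjugate to $\lambda_0+h/2$ under $\psi(\SL_2)\subset H$. So $\psi^\Delta$ is the open orbit in the component of $\phi_\psi$, and
\[
\pi\in\Pi_\psi\quad\text{forces}\quad\psi^\Delta=\phi.
\]
Assuming this equality, and discarding imaginary parts, we have
\begin{equation}\label{eq data}
\lambda=\lambda_0+\tfrac12(e+f),\qquad \lambda_0,e,f\in\fs,\qquad h\in\fk.
\end{equation}

Fix a nondegenerate form on $\fh$ which is invariant under $H$ and $\theta$, and is rational and positive on cocharacters. Then $T^*_xX$ is the nilradical $\fn_x$ of the parabolic subalgebra $\fp_x$. The conormal space to the $K$-orbit of $x$ is $\cN_x=\fn_x\cap\fs$. Put
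\[
x_\psi=P(\lambda_0+h/2)\in X,\qquad p=(x_\psi,e)\in T^*X.
\]

\subsection{Characteristic cycles}
The union of the spaces $\cN_x$ is the \emph{conormal variety}. Let $q$ be a smooth point of it, and let $\cF$ be a perverse sheaf constructible along the orbits. We write $m_q(\cF)$ for the coefficient in $\CC(\cF)$ of the component through $q$. It is the dimension of the Morse group $\mu_q(\cF)$, and $\mu_q$ is exact. In particular, $q$ lies in the singular support $\SSupp(\cF)$ if and only if $m_q(\cF)\ne0$. We will see that $p$ is a smooth point. The representation of $\pi_0(C_\psi)$ attached to $\pi$ is $\mu_p(\cP(\pi))$ (\cite[Chapter 24]{ABV92}).

We use three standard results.
\begin{enumerate}
\item[(F1)] If $j$ is the inclusion of the complement of a hypersurface $g=0$, then $\CC(j_!\cF)=\lim_{\tau\to0}(\CC(\cF)+\tau\,d\log g)$ (\cite[Theorem 3.2]{Gin86}).
\item[(F2)] Characteristic cycles commute with external product, proper direct image and non-characteristic inverse image (\cite[\S9.4]{KS90}). Convolution in Borel--Moore homology commutes with specialization (\cite[2.7.23]{CG97}).
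\item[(F3)] The Lefschetz number of a finite order automorphism on compactly supported cohomology, with constructible coefficients, equals its Lefschetz number on the fixed locus (see \cite[Chapter 23]{ABV92}).
\end{enumerate}

\section{Statement of results}\label{sec results}

Throughout, $\pi$ is tempered with parameter $(\phi,\rho)$.

\subsection{General groups}
Let $\fa\subset\fs$ be the Lie algebra of a central torus of $L$, with $\lambda\in\fa$. One may take the largest such torus. A \emph{wall} is the kernel of a nonzero weight of $\fa$ on $\fh$. An element of $\fa$ on no wall is \emph{regular}.

\begin{defn}
For a rational $s\in\fa$, put $M_s=Z_H(s)$ and $Y_s=M_s/(P\cap M_s)\subset X$. Let $\omega_s$ be the determinant of $L^\theta$ on the sum of the weight spaces of $\fh$ which are positive on $\lambda$ and negative on $s$.
\end{defn}

The involution $\theta$ identifies this sum with its dual, so $\omega_s^2=1$. The open $M_s^\theta$-orbit on $Y_s$ is $M_s^\theta/L^\theta$, so $\IC(Y_s,\rho\omega_s)$ is defined.

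To attach a covector on $Y_s$ to $\psi$, we deform the cotangent bundle. Put
\[
\cT=H\times_P(\fa+\fn)\subset X\times\fh,\qquad \cZ=\{(x,z)\in\cT\mid z\in\fs\}.
\]
Both map to $\fa$, with fibers $\cT_s$ and $\cZ_s$. Here $\cT_0=T^*X$, and $\cZ_0$ is the conormal variety.

\begin{defn}\label{def ps}
Choose a holomorphic curve $(x(\tau),z(\tau))\in\cZ_{\tau s}$ which equals $p$ at $\tau=0$. For small $\tau\neq0$, conjugate $(x(\tau),\tau^{-1}z(\tau))$ by $K$ into the form $(u,s+\xi)$, with $u\in Y_s$ and $\xi\in\fm_s\cap\cN_u$. We put $p_s=(u,\xi)\in T^*Y_s$.
\end{defn}

Lemmas \ref{lem fibers} and \ref{lem smooth} show that these choices can be made. In practice $p_s$ is found by a Jordan decomposition. The next theorem holds for any choices.

\begin{thm}[reduction to walls]\label{thm walls}
Suppose that $\psi^\Delta=\phi$. On each wall choose a rational point $s$ lying on no other wall.
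\begin{enumerate}
\item The multiplicity of $\pi$ in $\Pi_\psi$ is at most one.
\item We have $\pi\in\Pi_\psi$ if and only if $p_s\in\SSupp(\IC(Y_s,\rho\omega_s))$ for each of the chosen $s$.
\item Suppose that $\pi\in\Pi_\psi$, and put $\cN=\cN_{x_\psi}$. At an element $m\in C_\psi$ of finite order, the character attached to $\pi$ has the value $\rho(m)(-1)^{\dim\cN-\dim\cN^m}$.
\end{enumerate}
\end{thm}

\subsection{Symplectic and orthogonal groups}
Let $G$ be $\Sp_{2n}(\R)$ or $\SO(p,q)$, viewed as a pure inner form. We regard parameters as representations on the standard module $V$ of ${}^LG$. For even orthogonal groups they are thus counted up to the outer automorphism, as in \cite{Art13}.

A \emph{column} is an element of $\Z$ if $V$ is orthogonal, and of $\frac12+\Z$ if $V$ is symplectic. Let $c_1\in\{\frac12,1\}$ be the first positive column. For a column $c>0$, let $m_c=m_{-c}$ be the multiplicity of $\delta_c$ in $\phi$. Put $\eps_c=\rho(r_c)$, where $r_c$ is a reflection in $\OO(m_c)\subset C_\phi$. If $m_c=0$, put $\eps_c=0$.

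If $V$ is orthogonal, let $m^+$ and $m^-$ be the multiplicities of $1$ and $\sgn$ in $\phi$, and put $m_0=m^++m^-$. Put $\eps_0=\rho(r_+r_-)$ for reflections $r_\pm\in\OO(m^\pm)$, and $\eps_0=0$ if $m^+m^-=0$. If $V$ is symplectic, put $m_0=0$ and $\eps_0=1$. Note that $m_0$ is odd exactly when $G$ is symplectic.

Let $S_b$ be the $b$-dimensional irreducible representation of $\SL_2(\C)$. We attach segments to the summands of $\psi$ as follows.
\begin{itemize}
\item A summand $\delta_a\otimes S_b$ gives $I=\{a-\frac{b-1}2,\dots,a+\frac{b-1}2\}$ and $-I$.
\item A summand $\chi\otimes S_b$ with $\chi\in\{1,\sgn\}$ gives one \emph{central} segment $\{-\frac{b-1}2,\dots,\frac{b-1}2\}$. Its \emph{sign} is $\kappa=\chi(j)(-1)^{\lfloor(b-1)/2\rfloor}$.
\end{itemize}
A summand has \emph{good parity} if it is of one of these forms and its segments consist of columns. The \emph{segments of $\psi$} are those of its good parity summands, counted with multiplicity.

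\begin{thm}[classification]\label{thm classical}
We have $\pi\in\Pi_\psi$ if and only if $\psi^\Delta=\phi$, every summand of $\psi$ with $b>1$ has good parity, and the segments of $\psi$ obey the following rules.
\begin{enumerate}
\item For each column $c\ge0$, at most one segment contains $\{c,c+1\}$. If one does, then $\eps_c\eps_{c+1}=-1$.
\item If $c>0$ and some segment contains $\{c-1,c,c+1\}$, then $m_c$ is odd.
\item For $V$ symplectic, at most two segments contain $\{-\frac12,\frac12\}$. If any does, then $\eps_{1/2}=-1$. If two central segments do, then their signs are opposite.
\item For $V$ orthogonal, if a central segment of sign $\kappa$ contains $1$, then $m^{-\kappa}$ is odd. If it also contains $2$, then $G$ is an even orthogonal group.
\end{enumerate}
\end{thm}

Let $\EE$ be the set of columns $c>0$ with $\eps_c\eps_{c+1}=-1$. For $J\subset\EE$, let $\nu(J)$ be the number of $c$ such that $c-1,c\in J$ and $m_c\in\{3,5,7,\dots\}$.

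\begin{thm}[count]\label{thm count}
We have
\[
|\Psi(\pi)|=\alpha_0\sum_{J\subset\EE,\ c_1\notin J}2^{\nu(J)}\ +\ \alpha_1\sum_{J\subset\EE,\ c_1\in J}2^{\nu(J)}.
\]
Here $(\alpha_0,\alpha_1)=(1,1)$ if $\eps_0\eps_{c_1}\neq-1$. Otherwise $(\alpha_0,\alpha_1)$ depends on $m=m_{c_1}$ as follows.
\[
\begin{array}{l|cccc}
 & m=1 & m=2 & m=4,6,\dots & m=3,5,\dots\\ \hline
\Sp_{2n}(\R) & (3,2)&(3,3)&(3,3)&(3,4)\\
p+q\text{ odd} & (3,3)&(4,3)&(4,4)&(4,9)\\
p+q\text{ even, } m^\pm\text{ even} & (2,2)&(2,2)&(2,2)&(2,3)\\
p+q\text{ even, } m^\pm\text{ odd} & (4,4)&(4,4)&(4,4)&(4,7)
\end{array}
\]
\end{thm}

The following consequence is the only statement of ours that uses the global classification of \cite{Art13}.

\begin{cor}\label{cor global}
Let $\Pi$ be a discrete automorphic representation of a quasi-split symplectic or special orthogonal group, with parameter $\boxplus_i\,\sigma_i\boxtimes S_{b_i}$. Suppose that $\Pi_v$ is tempered at a real place $v$. If $b_i>1$, then the parameter of $\sigma_{i,v}$ is a multiplicity-free sum of representations $\delta_a$, $1$ and $\sgn$.
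\end{cor}

\subsection{Simply laced groups}
Suppose that $H$ is simply laced, that $\theta$ inverts a maximal torus $T$ of $L$, and that all simple factors of $L$ have type $A_1$. This covers the nondegenerate limits of discrete series of simply laced semisimple groups. Indeed, their singular roots are noncompact, so no two of them add up to a root.

Take $\fa$ to be the center of $\fl$, and choose positive roots making $\lambda$ dominant. If $\psi^\Delta=\phi$, we may conjugate $\psi$ by $L^\theta$ so that $\lambda_0\in\operatorname{Lie}T$. For $s$ as in Theorem \ref{thm walls}, let $\gamma_s$ be the unique simple root of $M_s$ outside $L$. Put
\[
\Delta_s=\{\text{roots }\alpha\text{ of }M_s\mid\alpha(\lambda)>0,\ \alpha(\lambda_0)=0\}.
\]

\begin{thm}\label{thm ADE}
In this setting, $\pi\in\Pi_\psi$ if and only if $\psi^\Delta=\phi$ and the following hold whenever $\Delta_s\neq\emptyset$.
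\begin{enumerate}
\item We have $\langle\alpha,\beta^\vee\rangle=1$ for all distinct $\alpha,\beta\in\Delta_s$.
\item We have $\rho(\gamma_s^\vee(-1))=(-1)^{\operatorname{ht}\gamma_s}$, where the height is taken in $H$.
\end{enumerate}
\end{thm}

\section{Basic notions and lemmas}\label{sec basic}

In \S\S\ref{sec basic}--\ref{sec all walls} we use only $(H,\theta,\lambda,\fa,\rho)$ and the data \eqref{eq data}. The results therefore also apply to $\theta$-stable reductive subgroups and factors of $H$ carrying such data. Apart from Lemma \ref{lem smooth} and \eqref{eq mult}, this section applies with $P$ replaced by $P(v)$ for any regular real $v\in\fa$. When $s$ is fixed, we write $M=M_s$ and $Y=Y_s$.

\subsection{The deformed conormal variety}

\begin{lemma}\label{lem fibers}
Let $s\in\fa$ be rational, and let $\cZ_0(Y)$ be the conormal variety of $M^\theta$ on $Y$. Then
\[
\cT_s=H\times_M(s+T^*Y),\qquad \cZ_s=K\times_{M^\theta}(s+\cZ_0(Y)).
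\]
\end{lemma}

\begin{proof}
The Jordan decomposition gives $s+\fn=N\times_{N\cap M}(s+\fn\cap\fm)$. This proves the first formula, and the projection to $H/M=H\cdot s$ takes $(x,z)$ to the semisimple part of $z$.

For the second formula, it suffices to show that every $s'\in H\cdot s\cap\fs$ is $K$-conjugate to $s$. The groups $P(s')$ and $P(s)$ are conjugate and $\theta$-split, so they are $K$-conjugate. We may assume that they are equal. Then $s'$ is $P(s)$-conjugate to $s$ and lies in the Lie algebra of $P(s)\cap\theta P(s)=M$. Hence $s'=s$.
\end{proof}

\begin{lemma}\label{lem smooth}
Near $p$, the map $\cZ\to\fa$ is smooth of relative dimension $\dim X$.
\end{lemma}

\begin{proof}
Grade $\fh$ by the eigenvalues $(a,b)$ of $(\lambda_0,h/2)$. The involution $\theta$ sends $(a,b)$ to $(-a,b)$, so $b\pm a\in\Z$. At $x=x_\psi$, the space $\fp_x\cap\theta\fp_x$ is given by $b\ge|a|$, and $\fn_x\cap\theta\fn_x$ by $b\geq|a|+1$. By $\mathfrak{sl}_2$-theory, $\ad e$ maps the first onto the second. Taking $\theta$-eigenspaces gives $[\fk\cap\fp_x,e]=\cN_x$. Thus $\dim K\cdot p=\dim X$.

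The variety $\cZ$ is defined by the vanishing of the $\fk$-component of $z$. On $\cT_0$ this component is the moment map of $K$, whose rank at $p$ is $\dim K\cdot p$. So $\dim X$ of the equations cut out a germ $\cZ^+\supset\cZ$ which is smooth over $\fa$ of relative dimension $\dim X$.

The part of $\cZ$ over $U$ is $K\times_{L^\theta}\fa$. It has the same dimension as $\cZ^+$, so it suffices to show that $p$ lies in its closure. Consider
\[
\exp(\tau f/2)\cdot\big(x_\psi,\ e+\tau(\lambda_0+h/2)\big)\in\cT_{\tau\lambda}.
\]
Its second entry is $z=\tau\lambda_0+e+\tau^2f/4$, which lies in $\fs$. For $\tau\ne0$ its first entry is $P(z/\tau)$, which is $\theta$-split. At $\tau=0$ we obtain $p$.
\end{proof}

Let $s\neq 0$, and let $\cC$ be a cycle of dimension $\dim X$ on $\cZ_s$. Scaling $z$ gives cycles $\tau\cC$ on $\cZ_{\tau s}$. We write $\lim\cC$ for their specialization at $\tau=0$. By Lemma \ref{lem smooth}, the part of $\cZ$ over $\C s$ is a single smooth germ at $p$, with reduced special fiber. Hence, for a curve as in Definition \ref{def ps} and small $\tau\ne0$,
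\begin{equation}\label{eq mult}
\text{multiplicity of $\lim\cC$ at $p$}\ =\ \text{multiplicity of $\cC$ at $(x(\tau),\tau^{-1}z(\tau))$.}
\end{equation}
The two lemmas also show that $p_s$ is a smooth point of $\cZ_0(Y)$.

\subsection{Twisted sheaves}
We identify characters of $L$ with central elements of $\fl$. Let $\Gamma$ be the lattice of characters which lie in $\fa$ and are trivial on $L^\theta$. It spans $\fa$, since it contains the square of every character in $\fa$. After scaling, the points $s$ of Theorem \ref{thm walls} lie in $\Gamma$.

Let $A$ be the quotient torus of $P$ with character group $\Gamma$. The torus $\TT=\Gamma\otimes\C^\times$ parameterizes the rank one local systems $\cK_t$ on $A$. A \emph{$t$-twisted complex} on $X$ is an $(A,\cK_t)$-equivariant complex on $H\times_PA$. Locally on $X$ it is an ordinary complex, up to tensoring with a rank one local system. Its characteristic cycle in $T^*X$ is therefore well defined. Statements (F1) and (F2) remain valid, since characteristic cycles depend only on the Euler characteristics of stalks.

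The bundle $H\times_PA$ has a $K$-invariant section over $U$. So $\rho$ and $t$ define a $t$-twisted equivariant local system $\cL(\rho,t)$ on $U$, which we shift to be perverse. Let $j\colon U\to X$ be the inclusion and put $\IC(\rho,t)=j_{!*}\cL(\rho,t)$. Thus $\IC(\rho,1)=\cP(\pi)$. For $s\in\Gamma$, let $\TT_s\subset\TT$ be the subtorus whose Lie algebra is the intersection of $\fa$ with the center of $\fm_s$.

\begin{lemma}\label{lem vanishing}
For $x\in X$, let $\Gamma_x$ consist of the characters in $\Gamma$ which are trivial on the connected stabilizer $K_x^\circ$.
\begin{enumerate}
\item An element $s\in\Gamma$ lies in $\Gamma_x$ if and only if $x\in K\cdot Y_s$.
\item For $t$ outside a closed subgroup of $\TT$ with Lie algebra $\Gamma_x\otimes\C$, every $t$-twisted $K$-equivariant complex has zero stalk at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $\cT_s$ over $x$ consists of the linear forms on $\fh$ extending the character $s$ of $\fp_x$. One of them vanishes on $\fk$ exactly when $s$ vanishes on $\fk\cap\fp_x$. So (1) follows from Lemma \ref{lem fibers}. A nonzero stalk forces $\cK_t$ to become trivial under pullback by $K_x^\circ\to A$, which gives (2).
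\end{proof}

A local nonvanishing section $\sigma$ of the line bundle attached to $s\in\Gamma$ is a function on an open subset of $H$. Its logarithmic derivative under left translation is a local section $d\log\sigma$ of $\cT_s\to X$. Translation by $\tau\,d\log\sigma$ identifies $T^*X$ locally with $\cT_{\tau s}$. Hence (F1) also holds when $g$ is a section of this line bundle, with the cycles taken in $\cT_{\tau s}$.

Using Lemma \ref{lem fibers}, define the following cycle on $\cZ_s$:
\[
\cC(s,\rho)=K\times_{M^\theta}\big(s+\CC(\IC(Y,\rho))\big).
\]

\begin{lemma}\label{lem dominant}
Let $s\in\Gamma$ and $Q=P(s)$.
\begin{enumerate}
\item If $Q=P$, then for every $t$ the complex $j_!\cL(\rho,t)$ is perverse, with characteristic cycle $\lim[\cZ_s]$. The same holds for $j_*\cL(\rho,t)$.
\item If $Q\supset P$, then $\CC(\IC(\rho,t))=\lim\cC(s,\rho)$ for general $t\in\TT_s$.
\end{enumerate}
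\end{lemma}

\begin{proof}
Let $v_s$ be a vector in an irreducible $H$-module on which $Q$ acts by $s$. Let $v_s^*$ be the coordinate along $v_s$ in the weight decomposition. Then $\sigma(g)=\langle v_s^*,\theta(g)^{-1}gv_s\rangle$ is a $K$-invariant section attached to $2s$. It is nonzero exactly when $gQg^{-1}$ is $\theta$-split. So its nonvanishing locus in $X$ is $K\cdot Y=K\times_{M^\theta}Y$, and $d\log\sigma=2s$ along $Y$. If $Q=P$, this locus is $U$. Then $j$ is affine, and (1) follows from (F1) and duality.

For general $t\in\TT_s$, Lemma \ref{lem vanishing} shows that $\IC(\rho,t)$ is extended by zero from $K\cdot Y$. The characters in $\Gamma$ which are central in $\fm$ extend to $M$, and they are trivial on $M^\theta=(M^\theta)^\circ L^\theta$. The twist is therefore equivariantly trivial on $K\cdot Y$, and there $\IC(\rho,t)$ is induced from $\IC(Y,\rho)$. Now (2) follows from (F1).
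\end{proof}

We will also need an observation on fixed points. Let $m\in L^\theta$ have finite order, and put $H_1=Z_H(m)^\circ$. The component of $X^m$ through $x_0$ is $X_1=H_1/(P\cap H_1)$, and
\begin{equation}\label{eq fixed}
U\cap X_1\text{ is the open $H_1^\theta$-orbit on }X_1.
\end{equation}
Indeed, that orbit contains $x_0$, so it lies in $U$. Conversely, the equality $\fp_x+\theta\fp_x=\fh$ passes to $m$-invariants.

\section{Individual walls}\label{sec one wall}

Our goal in this section is to remove the hypothesis $Q\supset P$ from Lemma \ref{lem dominant}(2). Fix $s\in\Gamma$ and put $Q=P(s)$, with unipotent radical $N_Q$. Put $P'=(P\cap M)N_Q=LN'$. This is $P(ks+\lambda)$ for large $k$. Objects attached to $P'$ carry a prime. Since $P'\cap M=P\cap M$, Lemma \ref{lem fibers} identifies $\cT'_s$ with $\cT_s$ and $\cZ'_s$ with $\cZ_s$.

Let $O=H/(P\cap P')\subset X\times X'$. Its fiber over $x_0$ is the affine space $D=N\cdot x_0'$, of dimension $d$, say. The two $A$-bundles agree on $O$, so
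\[
\mathsf R(\cF)=\mathrm{pr}_{1!}\,\mathrm{pr}_2^*\,\cF[d]
\]
takes $t$-twisted complexes on $X'$ to $t$-twisted complexes on $X$. Call $t$ \emph{non-integral} if $\cK_t$ pulls back nontrivially under $\alpha^\vee$ for every root $\alpha$ with $\alpha(\lambda)>0>\alpha(s)$. A general element of $\TT_s$ is non-integral.

\begin{lemma}\label{lem radon}\
\begin{enumerate}
\item For non-integral $t$, the functor $\mathsf R$ is exact on perverse sheaves and takes simple objects to simple objects.
\item If $\CC(\cF)=\lim\cC$ for a cycle $\cC$ on $\cZ'_s$, then $\CC(\mathsf R\cF)=\pm\lim\cC$, where $\cC$ is now viewed on $\cZ_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose Borel subgroups of $P$ and $P'$ with the same intersection with $L$. The roots separating them are those with $\alpha(\lambda)>0>\alpha(s)$. After pullback to the full flag variety, $\mathsf R$ is the intertwining functor for their relative position. It is a composite of intertwining functors for non-integral simple reflections, and each of these is an exact equivalence (\cite{BB83}; see also \cite[\S3]{LY20}). Smooth pullback with connected fibers preserves and detects both perversity and simplicity. This proves (1).

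For (2), we first find an equation for the boundary of $O$. The function $\langle v_s^*,gv_s\rangle$ equals $1$ on $N$. Since $N$ is unipotent, $Nv_s$ is closed in the hyperplane $v_s^*=1$. Moreover $N\cap Q\subset P'$, so $D$ is a closed section of $X'\to H/Q$ over its image. Hence the zero set of $v_s^*$ on $\overline D$ is $\overline D\setminus D$. On $\overline D$ this section is a $P$-eigenvector. It therefore gives an $H$-invariant section on $\overline O=H\times_P\overline D$, of the line bundle attached to $(-s,s)$, whose zero set is the boundary.

Apply (F1) to the constant sheaf on $O$, extended by zero. After the antipode on one factor, its characteristic cycle is, up to sign, the limit of
\[
\{(x,z;x',z)\in\cT_{\tau s}\times\cT'_{\tau s}\mid(x,x')\in O\}=H\times_{P\cap P'}(\tau s+\fn\cap\fn').
\]
For $\tau\neq0$ this equals $H\times_{P\cap M}(\tau s+\fn\cap\fm)$. So it is the graph of our identification $\cT'_{\tau s}\cong\cT_{\tau s}$.

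These graphs and their limit lie in $\cT\times_\fh\cT'$, which is proper over both factors. In particular the kernel is non-characteristic for $\mathrm{pr}_2^*\cF$. By (F2), $\CC(\mathsf R\cF)$ is, up to sign, the convolution of the limit of the graphs with $\lim\cC$. The families $\cT_{\tau s}$ and $\cT'_{\tau s}$ are topologically trivial, and scaling trivializes all the supports for $\tau\ne0$. So (F2) allows us to convolve first and specialize afterwards. This gives $\lim\cC$.
\end{proof}

The sign character $\omega_s$ enters through the next lemma.

\begin{lemma}\label{lem sign}
For non-integral $t$, the restriction of $\mathsf R(j'_!\cL'(\rho,t))$ to $U$ is $\cL(\rho\omega_s,t)$.
\end{lemma}

\begin{proof}
Choose a regular $s'\in\Gamma$ with $P(s')=P'$. It defines the same functor $\mathsf R$. By Lemmas \ref{lem dominant}(1) and \ref{lem radon}, our complex is perverse with characteristic cycle $\lim[\cZ_{s'}]$. Over $U$ this cycle is the zero section, so the restriction to $U$ has rank one. Thus $H_c^*(D\cap U')$, with coefficients in the local system underlying $\cL'(\rho,t)$, is a line in degree $d$. In particular,
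\begin{equation}\label{eq euler}
\chi(D\cap U')=(-1)^{\dim D}.
\end{equation}

It remains to find the action of $L^\theta$ on this line. Every component of $L^\theta$ contains an element $m$ of finite order. The fixed locus $D^m\cap U'$ is connected and contains $x_0'$, so $m$ acts on the stalks there by $\rho(m)$. By \eqref{eq fixed}, this locus is the analogue of $D\cap U'$ for $H_1$. By (F3), and \eqref{eq euler} for $H_1$, the element $m$ acts on the line by $\rho(m)(-1)^{\dim D-\dim D^m}$. The representation $T_{x_0'}D=\fn/(\fn\cap\fn')$ of $L^\theta$ is self-dual. The sign is therefore the determinant of $m$ on it, which is $\omega_s(m)$.
\end{proof}

\begin{prop}\label{prop wall}
For nonzero $s\in\Gamma$ and general $t\in\TT_s$, we have
\[
m_p(\IC(\rho,t))=m_{p_s}(\IC(Y_s,\rho\omega_s)).
\]
\end{prop}

\begin{proof}
Put $\cF=\mathsf R(\IC'(\rho\omega_s,t))$. By Lemmas \ref{lem dominant}(2) and \ref{lem radon}, it is a simple perverse sheaf with $\CC(\cF)=\lim\cC(s,\rho\omega_s)$. The zero section of $T^*Y$ contributes the zero section of $T^*X$ to this limit, so $\cF|_U\neq0$. By exactness, $\cF$ is a quotient of $\mathsf R(j'_!\cL'(\rho\omega_s,t))$. Lemma \ref{lem sign} now gives $\cF|_U=\cL(\rho,t)$, and so $\cF=\IC(\rho,t)$. The proposition follows from \eqref{eq mult}.
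\end{proof}

\section{Interactions of walls}\label{sec all walls}

The point $t=1$ lies on all the tori $\TT_s$ at once. We now show that it imposes no condition beyond those of the individual walls.

By Lemma \ref{lem dominant}(1) and \eqref{eq mult}, for every $t\in\TT$ we have
\begin{equation}\label{eq one}
m_p(j_!\cL(\rho,t))=m_p(j_*\cL(\rho,t))=1.
\end{equation}

\begin{prop}[independence of walls]\label{prop divisor}
The set $\Sigma=\{t\in\TT\mid m_p(\IC(\rho,t))=0\}$ is a finite union of cosets of tori $\TT_s$, each with $s$ on exactly one wall.
\end{prop}

\begin{proof}
Trivialize the $A$-bundle near $x_\psi$. There the $\cL(\rho,t)$ are the specializations of a single shifted local system $\cL$ of free rank one modules over $\mathcal O=\C[\pi_1(A)]=\C[\TT]$. Apply the Morse complex at $p$ to $j_!\cL\to j_*\cL$, where $j_*$ is derived. By constructibility, we obtain a map of perfect complexes of $\mathcal O$-modules. Its formation commutes with derived specialization at each $t$, because the residue field has a finite free resolution.

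By \eqref{eq one}, every fiber of either complex is a line in one fixed degree. Both complexes are therefore line bundles on $\TT$, and the map is a section of a line bundle. Now $\IC(\rho,t)$ is the image of $j_!\cL(\rho,t)\to j_*\cL(\rho,t)$, and $\mu_p$ is exact. So $\Sigma$ is the zero set of this section, and its components have codimension at most one.

If $t\in\Sigma$, then $\IC(\rho,t)\neq j_!\cL(\rho,t)$, so $\IC(\rho,t)$ has a nonzero stalk at some $x\notin U$. By Lemma \ref{lem vanishing}(1), $\Gamma_x$ has no regular element, and hence lies in a wall. There are finitely many orbits. By Lemma \ref{lem vanishing}(2), $\Sigma$ is thus contained in finitely many cosets of the stated tori. These have codimension one, so each component of $\Sigma$ is such a coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm walls}]
Part (1) follows from \eqref{eq one}, since $\cP(\pi)$ is a quotient of $j_!\cL(\rho,1)$.

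We have $\pi\notin\Pi_\psi$ if and only if $1\in\Sigma$. By Proposition \ref{prop divisor}, this happens if and only if $\Sigma$ contains $\TT_s$ for one of the chosen $s$. As $\Sigma$ is closed, this can be tested at a general point of $\TT_s$. Part (2) now follows from Proposition \ref{prop wall}. If $s=0$, then $Y_s=X$ and the assertion is a tautology.

For (3), we have $\mu_p(\cP(\pi))=\mu_p(j_!\cL(\rho,1))$. Choose the normal Morse data at $p$ to be $m$-stable. The group $H_1=Z_H(m)^\circ$ contains the data \eqref{eq data}, and the fixed loci form normal Morse data for $p$ in $X_1$. By \eqref{eq fixed} and (F3), the trace of $m$ is $(-1)^{\dim\cN}\rho(m)\chi_1$. Here $\chi_1$ is the Euler characteristic of the latter Morse data with coefficients in $j_!\C$. Applying \eqref{eq one} to $H_1$ gives $\chi_1=(-1)^{\dim\cN^m}$.
\end{proof}

\section{Symplectic and orthogonal groups}\label{sec classical}

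\subsection{Three computations in rank one}
Let $E$ carry a nondegenerate symmetric form $B$. We consider three varieties $Y$ of $k$-dimensional subspaces $W\subset E$.
\begin{enumerate}
\item[(a)] $Y$ is the Grassmannian, for the pair $\GL(E)\supset\OO(B)$.
\item[(b)] $E$ is symplectic and $Y$ is the Lagrangian Grassmannian.
\item[(c)] $E$ is orthogonal and $Y$ consists of the isotropic subspaces.
\end{enumerate}
In (b) and (c), we have $B(u,v)=\langle u,yv\rangle$ for an isometry $y$ with $y^2=-1$ and $y^2=1$ respectively. The symmetric subgroup is the centralizer of $y$. We write $E^\pm$ for its eigenspaces, with eigenvalues $\pm\sqrt{-1}$ or $\pm1$. In (c) we assume that $\dim E^\pm=k+m^\pm$ with $m^\pm>0$.

Let $\cI$ be the intermediate extension of the local system $\sqrt{\det B|_W}$. Let $R$ be the radical of $B|_W$. Case (a) below is known (see \cite{BG99}).

\begin{lemma}\label{lem rank one}
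The covectors in $\SSupp(\cI)$ have rank at most $1$ as operators on $E$ in case \textup{(a)}, and rank at most $2$ in case \textup{(c)}. Moreover, $\cN_W\subset\SSupp(\cI)$ holds
\begin{itemize}
\item in case \textup{(a)}, if and only if $\dim R\le1$;
\item in case \textup{(b)}, if and only if $\dim W\cap E^+\le1$ and $\dim W\cap E^-\le1$;
\item in case \textup{(c)} with $\dim R=1$, if and only if either $R$ lies in neither of $E^\pm$, or $R\subset E^\kappa$ with $m^{-\kappa}$ odd.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the variety of lines $\C v\subset E$, taken isotropic in case (c). For $k$ even, take the constant sheaf on $B(v,v)=0$. For $k$ odd, take the direct image of the constant sheaf on the double cover $w^2=B(v,v)$. Pull this back to the variety of pairs $\C v\subset W$ and push it forward to $Y$. The stalk at a general $W$ is the cohomology of a smooth quadric of even dimension, and $\OO(B|_W)$ acts on its primitive part by the determinant. So $\cI$ is a constituent of a perverse cohomology sheaf of the result. The estimates for smooth pullback and proper pushforward now place every covector of $\SSupp(\cI)$ in the nilradical of the stabilizer of a line. This gives the rank bounds.

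(a) In local frames, $W\mapsto B|_W$ is a submersion, and $\cN_W=\operatorname{Sym}^2R$. A general conormal vector has rank $\dim R$, which excludes $\dim R\ge2$. If $\dim R=1$, then $W$ lies on a smooth divisor around which the monodromy is $-1$. So its conormal line occurs. It follows that on symmetric $a\times a$ matrices, the singular support of $\IC(\sqrt{\det})$ contains the cotangent space at $0$ if and only if $a\le1$.

(b) Here $R=W\cap yW=W^+\oplus W^-$, where $W^\pm=W\cap E^\pm$, and $\cN_W=\operatorname{Sym}^2W^+\oplus\operatorname{Sym}^2W^-$. Replacing $W^\pm$ by graphs of symmetric matrices gives a transversal slice. On it, $\det B|_W$ is a unit times the product of the two determinants. So $\cI$ is an external product on the slice, and we apply the last sentence of (a).

(c) Write $W=W'\oplus R$, and let $E_1$ be the orthogonal complement of $W'+yW'$. Then $R\subset E_1$ and $\dim E_1^\pm=m^\pm+1$. A vector in $\cN_W$ kills $W$ and $yW$. Hence $\cN_W$ is the conormal space at $R$ for the quadric of isotropic lines in $E_1$. This quadric, embedded by $\ell\mapsto W'\oplus\ell$, is therefore transversal to the orbit. So we may assume that $k=1$.

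If $R$ is spanned by $v_++v_-$ with both components nonzero, then $\cN_W=\C\,v_+\wedge v_-$. The point lies on a smooth divisor with monodromy $-1$, and its conormal line occurs.

If $R\subset E^\kappa$, a transversal slice is $E_1^{-\kappa}\cong\C^r$ with $r=m^{-\kappa}+1$. On it, $\cI$ is the anti-invariant part of the direct image of the intersection complex of the cone $w^2=\langle x,x\rangle$. We ignore the perverse shift. The stalk at $0$ is the anti-invariant primitive cohomology of a smooth projective quadric of dimension $r-1$. It is a line in degree $r-1$ for $r$ odd, and it vanishes for $r$ even. The cohomology on a general affine hyperplane is the anti-invariant cohomology of a sphere under a reflection, which is a line in degree $r-1$. Up to sign, the multiplicity is the difference of the two Euler characteristics. It is nonzero exactly when $r$ is even.
\end{proof}

\subsection{The walls and their signs}
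We return to the setting of Theorem \ref{thm classical}, with $\psi^\Delta=\phi$. The good parity summands span the eigenspace $V_{gp}$ of $y^2$, with eigenvalue $1$ if $V$ is orthogonal and $-1$ if $V$ is symplectic. The group $H$ is the product of a factor acting on $V_{gp}$ and a factor $H_2$ acting on the complement. The group $C_\phi\cap H_2$ is a product of general linear and symplectic groups, so it is connected. Hence $\cP(\pi)$ is constant along the flag variety of $H_2$. The only condition from this factor is that $e$ vanish on the complement of $V_{gp}$, which is the good parity condition of the theorem.

We may now assume that $V=V_{gp}$. The form $B(u,v)=\langle u,yv\rangle$ is symmetric, and $\fs$ consists of the $B$-self-adjoint operators anticommuting with $y$. Let $V_c$ be the $c$-eigenspace of $\lambda$, of dimension $m_c$. Let $\fa$ consist of the operators acting on each $V_c$ by a scalar $s_c$, with $s_{-c}=-s_c$.

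There are three types of walls. Below, $i>j>0$ are columns of nonzero multiplicity, and $s$ is obtained from $\lambda$ by the indicated change of one coordinate. The last entry is the space defining $\omega_s$.
\[
\begin{array}{c|c|c|c}
\text{Type}&s&E&\text{space for }\omega_s\\ \hline
\mathrm{I}&s_i=j&V_i\oplus V_j&\bigoplus_{j<c<i}\operatorname{Hom}(V_c,V_i)\\[2pt]
\mathrm{II}&s_j=-i&V_i\oplus V_{-j}&V_j^{(2)}\oplus\bigoplus_{-i<c<j,\,c\neq-j}\operatorname{Hom}(V_c,V_j)\\[2pt]
\mathrm{III}&s_i=0&V_i\oplus V_0\oplus V_{-i}&\bigoplus_{0<c<i}\operatorname{Hom}(V_c,V_i)
\end{array}
\]
Here $V_j^{(2)}$ is the exterior or symmetric square, on which $r_j$ has determinant $(-1)^{m_j-1}$. In each case $Y_s$ is a variety of $m_i$-dimensional subspaces of $E$. It is of kind (a) in types I and II, and consists of isotropic subspaces in type III.

Consider the stabilizer of $V_i$ in the connected symmetric subgroup acting on $E$. In type III with $V$ orthogonal and $m^+m^-=0$, it is connected, so the local system is trivial. Otherwise it has two components. The nontrivial one contains $r=r_ir_j$ in types I and II. In type III it contains $r=r_i$ if $V$ is symplectic, and $r=r_ir_+r_-$ if $V$ is orthogonal. Thus $\IC(Y_s,\rho\omega_s)$ is $\cI$ when $(\rho\omega_s)(r)=-1$, and is constant otherwise.

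For $i>j\geq0$, put
\[
\eps_{ij}=\eps_i\eps_j(-1)^{\sum_{j<c<i}m_c}.
\]
The table shows that we obtain $\cI$ exactly when
\begin{equation}\label{eq signs}
\mathrm{I}\colon\ \eps_{ij}=-1,\qquad\mathrm{II}\colon\ (-1)^{m_0+m_j+1}\eps_{ij}=-1,\qquad\mathrm{III}\colon\ \eps_{i0}=-1.
\end{equation}

\subsection{The covectors on the walls}
Decompose $\psi$ as an orthogonal sum of irreducible representations, and split each $\delta_a\otimes S_b$ into the two eigenspaces of $\lambda_0$. This gives a $B$-orthogonal decomposition $V=\bigoplus_IV_I$, indexed by the segments. Each $V_I$ is an irreducible $\SL_2$-module, and $yV_I=V_{-I}$.

For $s\in\fa$, let $z_I(s)$ be the unique element of the Kostant slice $e+\C[f]\subset\mathfrak{gl}(V_I)$ with eigenvalues $(s_c)_{c\in I}$. Put
\[
z(s)=\bigoplus_Iz_I(s),\qquad F_d(s)=\bigoplus_I\ker\prod_{c\in I,\ c\ge d}(z_I(s)-s_c).
\]
The operator $z(s)$ is $B$-self-adjoint because $e$ and $f$ are. It anticommutes with $y$ by the uniqueness of $z_{-I}(s)$. So $z(s)\in\fs$. Each $z_I(s)$ is cyclic, so the flag $F(s)$ has constant type and varies algebraically. It is self-dual when the $s_c$ are distinct, and hence always. Thus $s\mapsto(F(s),z(s))$ is a section of $\cZ\to\fa$ through $p$. We use it in Definition \ref{def ps}.

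Let $s$ be as in the table. Up to $K$-conjugacy and scaling, $p_s=(W,\xi)$ is then described as follows. The space $E$ is the generalized eigenspace of $z(\tau s)$ for $\tau s_i$. The operator $\xi$ is the nilpotent part of $z(\tau s)$ on $E$. It is regular on each $E\cap V_I$. Finally,
\[
W=\bigoplus_{I\ni i}\ell_I,\qquad\ell_I=\ker(\xi|_{E\cap V_I}).
\]
The line $\ell_I$ is $B$-isotropic exactly when $\dim E\cap V_I\geq2$, and these lines span $R$. If $I$ is central and the wall has type III, then $\ell_I$ is $y$-stable and tends to $\ker e|_{V_I}$ as $\tau\to0$. On that line $y$ acts by $\chi(j)\sqrt{-1}^{\,b-1}$, with $j\in W_\R$. So $\ell_I\subset E^\kappa$, where $\kappa$ is the sign of $I$.

Let $k_{ij}$ be the number of segments containing the columns $i$ and $j$. The singular support of a constant sheaf is the zero section. So Lemma \ref{lem rank one} and \eqref{eq signs} turn Theorem \ref{thm walls}(2) into the following conditions.
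\begin{enumerate}
\item[(I)] $k_{ij}\le1$, and equality implies $\eps_{ij}=-1$.
\item[(II)] $k_{i,-j}\le1$, and equality implies $(-1)^{m_0+m_j+1}\eps_{ij}=-1$.
\item[(III)] For $V$ symplectic: $k_{i,-i}\le2$; if $k_{i,-i}>0$, then $\eps_{i0}=-1$; and two central segments containing $i$ have opposite signs.
\item[(III$'$)] For $V$ orthogonal: $k_{i0}\le1$, and equality implies $\eps_{i0}=-1$; and if a central segment of sign $\kappa$ contains $i$, then $m^{-\kappa}$ is odd.
\end{enumerate}
For (III), we used that a noncentral pair $I,-I$ containing $\pm i$ contributes one dimension to each of $W\cap E^\pm$. For (III$'$), we used that $\xi$ has rank $2k_{i0}$, and that $\ell_I$ is not $y$-stable when $I$ is noncentral.

\begin{proof}[Proof of Theorem \ref{thm classical}]
We compare these conditions with rules (1)--(4), using the identity
\begin{equation}\label{eq cocycle}
\eps_{ik}=(-1)^{m_j}\eps_{ij}\eps_{jk}\qquad(i>j>k\ge0,\ m_j>0).
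\end{equation}

Assume the wall conditions. Rule (1) is (I) for $(c+1,c)$ if $c>0$, and follows from (III$'$) for $i=1$ if $c=0$. Given (1), rule (2) follows from \eqref{eq cocycle} and (I) for $(c+1,c-1)$ if $c>1$. For $c=1$ we use (III$'$) with $i=2$ instead, and for $c=\frac12$ we use (II) with $(i,j)=(\frac32,\frac12)$. Rule (3) is (III) for $i=\frac12$. The first half of (4) follows from (III$'$) for $i=1$. If a central segment contains $2$, then (I) and (II) for $(2,1)$ make $m_0+m_1$ odd. Since $m_1$ is odd by (2), $m_0$ is even. This gives the second half.

Conversely, assume (1)--(4). For $i\geq1$, a segment containing $i$ and a smaller column contains $\{i-1,i\}$. So all the bounds on the $k_{ij}$, and the condition on two central segments, follow from (1) and (3). By (1)--(3) and \eqref{eq cocycle}, we have $\eps_{ij}=-1$ whenever $i>j\ge0$ both lie between the endpoints of a segment. Together with (4), this gives (I), (III) and (III$'$).

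For (II), let $I$ contain $i$ and $-j$. Then $m_j$ is odd by (2), so we need $m_0$ to be even. This is automatic if $V$ is symplectic. If $V$ is orthogonal, then $I$ is central, since otherwise both $I$ and $-I$ would contain $\{0,1\}$. As $I$ contains $2$, rule (4) applies.
\end{proof}

\section{The count $|\Psi(\pi)|$}\label{sec count}

\begin{proof}[Proof of Theorem \ref{thm count}]
Given $\psi^\Delta=\phi$, a parameter as in Theorem \ref{thm classical} is determined by its segments of length at least two, together with the signs of the central ones. We count these collections. At most $m_c$ of the segments may contain a column $c>0$. The corresponding constraint at the column $0$ follows from rule (1), because $\eps_0\ne0$ implies $m^\pm\geq1$.

Let $J$ be the set of $c>0$ such that some segment contains $\{c,c+1\}$. Rule (1) says that $J\subset\EE$ and that each such pair is used once. Suppose that two adjacent pairs are used at a column $c$. They may belong to one segment, which requires $m_c$ odd, or to two segments, which requires $m_c\ge2$. So there are $w_c$ options, where $w_c=2$ for $m_c\in\{3,5,\dots\}$ and $w_c=1$ otherwise. The columns $c>c_1$ thus contribute $2^{\nu(J)}$.

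It remains to count the configurations at $c_1$. Let there be $\alpha_0$ of them if $c_1\notin J$, and $\alpha_1$ if $c_1\in J$. There is always the option that no segment contains $\{c_1-1,c_1\}$. It is the only one unless $\eps_0\eps_{c_1}=-1$, which we now assume. Put $w=w_{c_1}$, and let $[\,\cdot\,]$ denote the indicator of a condition.

\textbf{Case 1.} Let $G$ be symplectic. We may use a segment starting at $0$, or the central segment $\{-1,0,1\}$. Exactly one sign is allowed for the latter, since $m_0$ is odd. Hence $\alpha_0=3$ and $\alpha_1=1+w+[m\ge2]$.

\textbf{Case 2.} Let $G$ be even orthogonal. We may use a segment starting at $0$. If $m^\pm$ are odd, we may also use a central segment of either sign. With $u=1$ or $u=3$ accordingly, we get $\alpha_0=1+u$ and $\alpha_1=1+uw$.

\textbf{Case 3.} Let $G$ be odd orthogonal. One central segment, of either sign, contributes $(2,2w)$ to $(\alpha_0,\alpha_1)$. Two central segments of opposite signs contribute $[m\ge2]$ to $\alpha_0$. They contribute $[m\ge3]+2[w=2]$ to $\alpha_1$, according as $\{\frac12,\frac32\}$ lies in a third segment or in one of the two. For a noncentral pair $\pm I$, rule (1) forces $I=\{-\frac12,\frac12,\frac32,\dots\}$, and the contribution is $(0,[w=2])$. Hence $\alpha_0=3+[m\geq2]$ and $\alpha_1=1+2w+[m\ge3]+3[w=2]$.

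These values are the entries of the table.
\end{proof}

\begin{rmk}
Along a run of consecutive elements of $\EE$ away from $c_1$, the successive sums $N_k$ satisfy $N_k=2N_{k-1}$ when $w_c=1$, and $N_k=3N_{k-1}-N_{k-2}$ when $w_c=2$. This is the recursion of \cite[Theorem 3.6]{HKT26} for $p$-adic blocks which do not start at zero. For the scalar holomorphic limit of discrete series of $\Sp_{2n}(\R)$, rule (4) allows central segments of lengths $1$ and $3$ only, as found in \cite{MR21}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor global}]
The local parameter is a sum of terms $\sigma|\cdot|^x\otimes S_b$, with $\sigma$ tempered and $|x|<\frac12$. The real parts of the infinitesimal character of $\Pi_v$ lie in $\frac12\Z$, so every $x$ is zero. By \cite{AAM24} we may apply Theorem \ref{thm classical}. The summands with $b>1$ have good parity, and rules (1) and (3) prevent any of them from occurring twice.
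\end{proof}

\section{Simply laced groups}\label{sec ADE}

\begin{proof}[Proof of Theorem \ref{thm ADE}]
Fix $s$ and write $\gamma=\gamma_s$. Let $M_1$ be the simple factor of $M_s$ having $\gamma$ as a root. Removing $\gamma$ from its diagram leaves isolated nodes, so $M_1$ has type $A_1$, $A_2$, $A_3$ or $D_4$. Since $\theta$ inverts $T$, the variety $Y_s$ is of kind (a), or of kind (c) with $k=m^+=m^-=2$.

We first identify the local system. In the simply connected cover of $M_1$, the fixed group of $\theta$ is connected. The component group of the stabilizer of $x_0$ is generated by the elements $\beta^\vee(-1)$ with $\beta$ simple. For $\beta\ne\gamma$, this element lies in a copy of $\SO(2)$ inside the stabilizer. So $\sqrt{\det B|_W}$ is the only nontrivial equivariant local system, and we obtain it exactly when $(\rho\omega_s)(\gamma^\vee(-1))=-1$.

Let $P'$ be as in \S\ref{sec one wall}, and take the positive system for $P'$ which agrees with ours on $L$. In it, $\gamma$ is a simple root of $H$. The sum of the roots defining $\omega_s$ is the difference of the two half-sums of positive roots. Hence $\omega_s(\gamma^\vee(-1))=(-1)^{\operatorname{ht}\gamma-1}$. So $\IC(Y_s,\rho\omega_s)$ is $\cI$ if (2) holds, and is constant otherwise.

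Next, we claim that a conormal vector $(W,\xi)$ with $\xi\neq0$ lies in $\SSupp(\cI)$ if and only if $\xi$ is a minimal nilpotent. In type $A$, necessity is the rank bound of Lemma \ref{lem rank one}. In type $D_4$, we apply that bound in all three eight-dimensional representations. This excludes Jordan type $(3,1^5)$, which triality takes to $(2^4)$, and leaves only the minimal orbit.

Conversely, fix a minimal $\xi\in\fs$. In type $A$, the possible $W$ are those with $\operatorname{im}\xi\subset W\subset\ker\xi$. In type $D_4$, we have $\xi=v_+\wedge v_-$ with $v_\pm\in E^\pm$ isotropic, and the possible $W$ are the isotropic planes in $\ker\xi$ which meet $\operatorname{im}\xi$. In both cases they form an irreducible variety. For its general member, $R$ is a line, which in type $D_4$ lies in neither of $E^\pm$. The claim follows from Lemma \ref{lem rank one}, since $\SSupp(\cI)$ is closed.

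Finally, we find the nilpotent $\xi$ in $p_s$. The group $H_0=Z_H(\lambda_0)$ is $\theta$-stable, and its Lie algebra contains $\fa$ and the data \eqref{eq data}. So we may carry out Definition \ref{def ps} inside $H_0$. By $\mathfrak{sl}_2$-theory, $p$ has an open $H_0$-orbit in the cotangent bundle of $H_0/(P\cap H_0)$. Nearby points of the curve therefore have open orbits in their fibers. By Lemma \ref{lem fibers}, $\xi$ is conjugate to a general element of $\fn\cap\fm_s\cap\fh_0$, the sum of the root spaces for $\Delta_s$.

Thus $\xi=0$ exactly when $\Delta_s=\emptyset$. If $\Delta_s$ is nonempty and (1) holds, this space is part of a row of a subalgebra of type $A$, so $\xi$ is minimal. If (1) fails, the space contains a nilpotent of type $2A_1$ or $A_2$, so $\xi$ is not minimal. The theorem now follows from Theorem \ref{thm walls}(2).
\end{proof}

\end{document}
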